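# Infinite Hex is a draw: a proof by a sum of squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins and Leonessi proved that both players can force a draw or better in infinite Hex. We prove this by one short count. If a winning chain evaded their pairing strategy, its net crossing numbers $f(e)$ along the mirror line would satisfy $1=-\sum_e f(e)^2$. The proof uses no plane topology, no theorem about finite Hex and no strategy stealing.

## 1. The theorem

Tile the plane by regular hexagons, called *cells*, lying in horizontal rows. After rescaling the axes, their centres are the points $(x,y)\in\mathbb Z^2$ with $x+y$ even. The neighbours of $(x,y)$ are $(x\pm2,y)$ and $(x\pm1,y\pm1)$.

A *chain* is a sequence of cells $p_n=(x_n,y_n)$, $n\in\mathbb Z$, in which consecutive cells are neighbours. Cells may repeat. Call the chain *rising* if

$$x_n,y_n\to+\infty\ \text{ as } n\to+\infty,\qquad x_n,y_n\to-\infty\ \text{ as } n\to-\infty .$$

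In infinite Hex, Red and Blue alternately claim empty cells for $\omega$ moves, starting from the empty board. Red wins if he owns a rising chain. Blue wins if she owns the image of a rising chain under the reflection $(x,y)\mapsto(-x,y)$. This is the standard winning condition of [2].

**Theorem** (Hamkins–Leonessi [2]). *Infinite Hex is a draw. Whoever moves first, each player has a strategy that prevents the other from winning, and neither has a winning strategy.*

### Previous proofs

The simplest proof I know of is the one in [2], which grew out of Leonessi's dissertation [3]. Blue follows a mirror pairing. It extends the pairing for asymmetric finite boards that is usually credited to Shannon [1, Chapter 8].

To show that the pairing works, the authors make a hypothetical red winning chain self-avoiding and take its last crossing of the mirror line. They then argue that the red tail and its blue image trap the rest of the chain in a half-plane. This step carries the difficulty. It needs a Jordan-type separation statement for an unbounded curve, together with a determination of the side on which the chain continues, and it is argued from a figure. Strategy stealing then handles the other player. The authors also mention an alternative proof by reduction to asymmetric finite Hex.

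Törmä [4] later proved that the winning condition is arithmetic. This gives determinacy from every position, but does not identify the outcome.

### What is new

The theorem and the pairing are those of [2]. The new part is the proof that the pairing works. The trapping argument is replaced by the telescoping identity (2) below. Its only non-local input is that a walk enters a set as often as it leaves it.

The identity applies to the chain as given, so no loops are erased, no crossing is singled out and no region of the plane is constructed. The function $h$ in the proof is the classical signed crossing count that defines a winding number, but no facts about winding numbers are assumed. Strategy stealing is also unnecessary, since a pairing can be used by the first player as well as the second.

## 2. The proof

Call $y\ge1$ the *upper half* of the board and $y\le0$ the *lower half*. Give each cell a *partner* in the other half:

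$$(x,y)^*=\begin{cases}(x+1,\;1-y)&\text{if } y\le 0,\\ (x-1,\;1-y)&\text{if } y\ge 1.\end{cases}$$

Then $c^{**}=c$, and two neighbours in the same half have neighbouring partners.

**Lemma.** *Every rising chain contains a cell together with its partner.*

*Proof.* Suppose that $(p_n)$ is rising and that no $p_n^*$ lies on it.

The border between rows $y$ and $y+1$ is a zigzag $Z_y$ made of sides of cells. Each corner of a cell lies on exactly one zigzag. For a side $e$ of a zigzag, let $f(e)$ be the number of steps of the chain that cross $e$ upward, minus the number that cross it downward. The chain crosses each zigzag finitely often, starting below it and ending above it, so $f$ sums to $1$ along each zigzag. For a corner $v$, put

$$h(v)=\text{the sum of } f(e) \text{ over the sides } e \text{ to the left of } v \text{ on its zigzag}.$$

**Step 1. If a cell $c$ is off the chain, then $h$ has the same value at all six of its corners.**

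No step crosses a side of $c$. So the three upper corners share a value $h^+$, and the three lower corners share a value $h^-$. Let $L$ be the set of cells to the left of $c$ in its row. Since the chain avoids $c$, it can enter or leave $L$ only across the two zigzags that bound the row. The net number of entries across the lower zigzag is $h^-$, and the net number of exits across the upper one is $h^+$. The chain enters $L$ as often as it leaves it, so $h^-=h^+$.

Write $h(c)$ for this common value. We follow $h(p_n^*)$ as $n$ increases.

**Step 2. We have $h(p_n^*)=0$ for $n\ll0$, and $h(p_n^*)=1$ for $n\gg0$.**

On the part of the chain in the upper half, $x$ is bounded below. As $n\to-\infty$, the cell $p_n^*$ lies in the upper half and its $x$-coordinate tends to $-\infty$. So it is eventually to the left of every chain cell in its row, which gives $h(p_n^*)=0$.

Likewise, $x$ is bounded above on the part of the chain in the lower half. So for $n\gg0$ the cell $p_n^*$ is to the right of every chain cell in its row, which gives $h(p_n^*)=1$.

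**Step 3. Add up the increments.**

If the step from $p_n$ to $p_{n+1}$ does not cross $Z_0$, then $p_n^*$ and $p_{n+1}^*$ are neighbours. They share a corner, so $h(p_n^*)=h(p_{n+1}^*)$.

Otherwise the step crosses a side $e$ of $Z_0$, between cells $a=(x,0)$ and $b=(x\pm1,1)$. Since $a^*=(x+1,1)$ is off the chain, we have $b=(x-1,1)$ and $b^*=(x-2,0)$.

```
      / \ / \
     | b | a*|      row 1
    / \ e \ /       Z_0
   | b*| a |        row 0
    \ / \ /
```

Thus $b^*$ and $a^*$ are the two common neighbours of $a$ and $b$. The left end of $e$ is a corner of $b^*$, and the right end is a corner of $a^*$. By the definition of $h$,

$$h(a^*)-h(b^*)=f(e).\tag{1}$$

So each upward step across $e$ changes $h(p_n^*)$ by $-f(e)$, and each downward step changes it by $+f(e)$. Together, the steps across $e$ contribute $-f(e)^2$. By Step 2,

$$1=\sum_{n\in\mathbb Z}\bigl(h(p_{n+1}^*)-h(p_n^*)\bigr)=-\sum_{e\subset Z_0}f(e)^2,\tag{2}$$

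where both sums have finitely many nonzero terms. This is impossible. ∎

*Proof of the Theorem.* If Red has just claimed $c$ and $c^*$ is empty, Blue claims $c^*$. On any other turn she claims any empty cell. By induction, whenever Red is to move, every red cell has a blue partner. So Red never owns two partners, and by the Lemma he does not win.

This works whoever moves first. The reflection $(x,y)\mapsto(-x,y)$ exchanges the two players' goals, so the reflected pairing lets Red prevent Blue from winning. Every strategy fails to win against the opponent's pairing strategy, so neither player has a winning strategy. ∎

## 3. Two variants

Hamkins and Leonessi remark that the theorem also holds for transfinite play and for their fixed-origin winning condition. Both statements follow from the Lemma. By symmetry it is enough to show that Blue can stop Red.

**Transfinite play.** At a limit stage, every earlier red move has already been followed by a blue move. So every red cell still has a blue partner, and the induction continues whoever moves at limit stages.

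**Fixed origin.** Here a point $(\alpha,\beta)$ is fixed before play. Red needs only a chain of distinct cells such that, for some $N$,

$$x_n>\alpha,\ y_n>\beta\quad(n\ge N),\qquad x_n<\alpha,\ y_n<\beta\quad(n\le -N).$$

Translate the coordinates so that $0\le\beta<1$. We show that such a chain also contains two partners.

Its cells are distinct, so $x_n+y_n\to\pm\infty$ as $n\to\pm\infty$. Hence, for large $M\ge N$, the rays $p_M+(k,k)$ and $p_{-M}-(k,k)$, $k\ge1$, miss the finite set $\{p_n^*:|n|<N\}$. Attach these rays to $p_{-M},\dots,p_M$ to obtain a rising chain.

The partner of a ray cell lies either in the lower half with $x>\alpha$, or in the upper half with $x<\alpha$. It is therefore neither a ray cell nor a cell $p_n$ with $|n|\ge N$. By the choice of $M$, it is not a cell $p_n$ with $|n|<N$ either. So the two partners supplied by the Lemma both belong to the original chain.
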